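\documentclass[10pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\newcommand{\Sy}{\mathfrak S}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\F}{\mathbb F}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cP}{\mathcal P}
\newcommand{\gen}[1]{\langle #1\rangle}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\rad}{rad}
\DeclareMathOperator{\ben}{ben}
\DeclareMathOperator{\Dih}{Dih}

\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}
\newtheorem{coro}{Corollary}
\newtheorem{definition}{Definition}

\title{The largest diameter of a permutation group of degree $n$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $D(n)$ be the largest diameter of a connected Cayley graph of a permutation group on $n$ points. Let $g(n)$ be Landau's function, the largest order of a permutation of $n$ points, and let $\ell(M)$ be the sum of the prime powers exactly dividing $M$. In 1992, L.~Babai and \'A.~Seress proved that $\log D(n)\sim\log g(n)$.

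We prove the exact formula $D(n)=g(n)+D\bigl(n-\ell(g(n))\bigr)$ for all large $n$. In particular $D(n)\sim g(n)$, and $D(n)=g(n)$ infinitely often. Every extremal group has a dihedral quotient of order $2g(n)$. We also show that every Cayley graph of a permutation group of degree $n$ coincides with that of a cyclic or dihedral quotient, up to an additive error $g(n)^{1/\sqrt2+o(1)}$ in the distances. The exponent $1/\sqrt2$ is best possible.
\end{abstract}

\section{Introduction}

\subsection{Known results about the diameter of permutation groups}

Let $G$ be a finite group and $S=S^{-1}$ a generating set. The length $|h|$ of $h\in G$ is the least number of factors needed to write $h$ as a product of elements of $S$. The largest length is the diameter $\diam(G,S)$ of the Cayley graph, and $\diam(G)$ is the maximum of $\diam(G,S)$ over all $S$. We study
\[
D(n)=\max_{G\le \Sy_n}\diam(G),\qquad D(0)=D(1)=0,
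\]
where $\Sy_n$ is the symmetric group of degree $n$.

Write $\ell(M)$ for the sum of the prime powers exactly dividing $M$. The largest order of an element of $\Sy_n$ is Landau's function, which satisfies (cf.\ \cite{Lan})
\begin{equation}\label{landau}
g(n)=\max\{M:\ \ell(M)\le n\},\qquad \log g(n)\sim\sqrt{n\log n}.
\end{equation}
Cyclic groups give $D(n)\ge\lfloor g(n)/2\rfloor$.

Upper bounds for diameters of permutation groups were sought by J.~Driscoll and M.~Furst \cite{DF} and by D.~Kornhauser, G.~Miller and P.~Spirakis \cite{KMS}. L.~Babai and \'A.~Seress proved in \cite{BS} that
\begin{equation}\label{BS}
D(n)=\exp\bigl((1+o(1))\sqrt{n\log n}\bigr).
\end{equation}
For a transitive group $G$ of degree $n$, H.~Helfgott and \'A.~Seress obtained in \cite{HS} the much smaller bound
\begin{equation}\label{HS}
\diam(G)\le\exp\bigl(O((\log n)^4\log\log n)\bigr).
\end{equation}
Recently, S.~Eberhard, E.~Maini, L.~Sabatini and G.~Tracey \cite{EMST} gave a bound valid for every finite group. Together with \eqref{HS} it yields (see Lemma~\ref{emst})
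\begin{equation}\label{best}
D(n)\le g(n)\exp\bigl(O((\log n)^4\log\log n)\bigr).
\end{equation}
This is the best upper bound that we can extract from the literature. It leaves open even the order of magnitude of $D(n)$.

\subsection{The value of $D(n)$}

\begin{thm}\label{main}
There is an $n_0$ such that, for $n\ge n_0$ and $s=n-\ell(g(n))$,
\begin{equation}\label{formula}
D(n)=g(n)+D(s).
\end{equation}
Moreover, if $G\le\Sy_n$ and $\diam(G,S)=D(n)$, then $G$ has a normal subgroup $K$ such that
\begin{enumerate}
\item $G/K$ is dihedral of order $2g(n)$, and its Cayley graph with respect to the image of $S$ is a cycle;
\item $K$ embeds in $\Sy_s$ and $\diam(K)=D(s)$.
\end{enumerate}
\end{thm}

We shall see that $s\le n^{0.3}$. Thus \eqref{formula} expresses $D$ through Landau's function and finitely many initial values. We have $D(s)=0$ exactly when $s\le1$, that is, when $g(n)>g(n-2)$. With \eqref{BS} applied to $s$, this gives:

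\begin{coro}
For $n$ large, $0\le D(n)-g(n)\le\exp(n^{0.16})$, so that $D(n)\sim g(n)$. The equality $D(n)=g(n)$ holds if and only if $g(n)>g(n-2)$. In that case every extremal group is dihedral of order $2g(n)$.
\end{coro}

J.-L.~Nicolas showed in \cite{Nic} that $g$ is constant on arbitrarily long intervals. Hence $s$ is unbounded, and so is $D(n)-g(n)$.

\subsection{Groups of large diameter}

Theorem~\ref{main} depends on a statement about all permutation groups.

\begin{thm}\label{struct}
Let $G\le\Sy_n$ be generated by $S$. There is a normal subgroup $K$ of $G$ such that $G/K$ is cyclic or dihedral and every element of $K$ has length at most
\begin{equation}\label{thr}
\exp\Bigl(\bigl(1/\sqrt2+o(1)\bigr)\sqrt{n\log n}\Bigr).
\end{equation}
The term $o(1)$ depends only on $n$, and the constant $1/\sqrt2$ cannot be lowered.
\end{thm}

Consequently, for every $G\le\Sy_n$, the number $\diam(G)$ equals half the largest order of a cyclic or dihedral quotient of $G$, up to an error bounded by \eqref{thr}.

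Conclusions of a similar kind are known when the diameter is at least a fixed power of $|G|$: see I.~Benjamini, H.~Finucane and R.~Tessera \cite{BFT}, E.~Breuillard and M.~Tointon \cite{BT}, and R.~Tessera and M.~Tointon \cite{TT}. That hypothesis is not available here, since $\log|G|$ may be of order $n\log n$.

\subsection{The steps of the proof}

Suppose that $G\le\Sy_n$ and $\diam(G,S)\ge g(n)$. We proceed as follows.
\begin{enumerate}
\item Bound the lengths of the elements of $G''$ (cf.\ Section~\ref{absec}).
\item Find the quotient $G/K$ of Theorem~\ref{struct}, by studying characters that are small on all short words (cf.\ Section~\ref{quot}).
\item Show that $G/K$ has order exactly $2g(n)$, because no other order of a permutation is close to $g(n)$ (cf.\ Sections~\ref{arith} and~\ref{cyc}).
\item Show that either $K$ acts faithfully on $s$ points or $\diam(K)$ is much smaller than $D(s)$ (cf.\ Section~\ref{dih}).
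\item Write each element of $G$ by modifying a geodesic word of $G/K$ (cf.\ Section~\ref{words}).
\end{enumerate}
We use the preprint \cite{EMST} through Lemmas~\ref{milnor} and~\ref{emst}. The results quoted in Lemmas~\ref{emst} and~\ref{pyber} depend on the classification of finite simple groups. We have not computed $n_0$.

\subsection{Plan of the paper}

Section~\ref{low} contains the examples, and Section~\ref{three} the facts that we borrow from group theory. Section~\ref{arith} deals with the arithmetic of $g(n)$. Theorem~\ref{struct} is proved in Sections~\ref{absec}--\ref{quot} and Theorem~\ref{main} in Sections~\ref{dih}--\ref{end}. Two questions are raised in Section~\ref{open}.

\subsection{Notation}

From Section~\ref{three} on, $n$ is large, $G\le\Sy_n$, and $S=S^{-1}$ generates $G$. All estimates are uniform in $G$ and $S$. Note that $|G|<2^{n^2}$. The letter $p$ denotes a prime and $v_p$ the $p$-adic valuation. We put $g(0)=1$ and
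\begin{equation}\label{nota}
\Lambda=\sqrt{n\log n},\qquad N=g(n),\qquad s=n-\ell(N),\qquad T=n^{0.16}.
\end{equation}
The dihedral group of order $2M$ is $\Dih_M$. The group of permutations fixing every point outside a set $\Delta$ is $\Sy(\Delta)$. The derived series of $G$ is written $G^{(0)}=G$, $G^{(1)}=G'$, $G^{(2)}=G''$, and so on.

A \emph{section} is a quotient of a subgroup. If a section of $\Sy_n$ has an element of order $M$, then $\ell(M)\le n$, since $M$ divides the order of a lift. For $p>\sqrt n$, the Sylow $p$-subgroups of $\Sy_n$ and of its sections are elementary abelian.

Let $B(r)$ be the set of elements of $G$ of length at most $r$. For $J\trianglelefteq H\le G$, let $\rad(H/J)$ be the least $r$ such that $H\subseteq B(r)J$, and let $\rad(H)=\rad(H/1)$. Then
\begin{equation}\label{ext}
\rad(H)\le\rad(H/J)+\rad(J),
\end{equation}
and, if $H$ is generated by $H\cap B(r)$,
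\begin{equation}\label{chain}
\rad(H/J)\le r\diam(H/J).
\end{equation}

\section{The lower bounds}\label{low}

Let $M\ge3$. The maps $i\mapsto\pm i+b$ give a faithful action of $\Dih_M$ on the disjoint union of the sets $\Z/q\Z$, where $q$ runs over the prime powers exactly dividing $M$. This action has degree $\ell(M)$. The Cayley graph for two generating involutions $a_1,a_2$ is a cycle of length $2M$, whose diameter is $M$.

Take the direct product of $\Dih_{g(n)}$ with an extremal subgroup of $\Sy_s$, generated by the union of the two generating sets. Lengths add, so
\begin{equation}\label{lower}
D(n)\ge g(n)+D(s)\ge g(n),\qquad n\ge3.
\end{equation}

Next let $M=g(\lfloor n/2\rfloor)$ and $G=\Dih_M\times\Dih_M\le\Sy_n$, generated by two such involutions in each factor. Suppose that $G/K$ is cyclic or dihedral. In such a group, the centralizer of a non-central element is abelian. The images of the two factors commute, so one of them is abelian. Therefore $K$ contains the element $(a_1a_2)^{2\lfloor M/4\rfloor}$ of one factor, whose length is at least $M-3$. By \eqref{landau}, the constant in \eqref{thr} is best possible.

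\section{Three lemmas}\label{three}

The first lemma is \cite[Lemmas 3.1 and 3.3]{EMST}. Its idea goes back to J.~Milnor.

\begin{lem}\label{milnor}
\mbox{}
\begin{enumerate}
\item The normal closure in $G$ of a subset of $B(r)$ is generated by elements of length at most $r+2\log_2|G|$.
\item $G^{(i)}$ is generated by elements of length at most $4^i\log_2|G|$.
\end{enumerate}
\end{lem}

For a finite group $X$, let $\varepsilon(X)$ be the largest exponent of $H/H'$, where $H$ runs over the normal subgroups of $X$. If $X\le\Sy_n$, then $\varepsilon(X)\le g(n)$.

\begin{lem}\label{emst}
If $X\le\Sy_n$, then $\diam(X)\le\varepsilon(X)\exp\bigl(O((\log n)^4\log\log n)\bigr)$.
\end{lem}

\begin{proof}
Let $\Sigma$ run over the non-abelian composition factors of $X$, and let $\mu(\Sigma)$ be the least index of a proper subgroup of $\Sigma$. Let $d$ be the maximum of $1$ and the numbers $\diam(\Sigma)$, and let $\theta$ be the maximum of $1$ and the numbers $\log\diam(\Sigma)/\log\mu(\Sigma)$. Theorem~1.1 of \cite{EMST} states that
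\[
\diam(X)=O\bigl(\varepsilon(X)\,(\log|X|)^{31+5\theta}\,d\bigr).
\]
We have $\mu(\Sigma)\le n$. Indeed, take a subgroup of $X$ which is minimal among those mapping onto $\Sigma$. The stabilizer of a point that it moves has index at most $n$ and maps onto a proper subgroup of $\Sigma$. Now apply \eqref{HS} to the transitive action of $\Sigma$ of degree $\mu(\Sigma)$. This bounds $d$ and gives $\theta=O((\log n)^3\log\log n)$.
\end{proof}

\begin{lem}\label{pyber}
Let $X$ be transitive of degree $d$. The product of the distinct primes which are orders of composition factors of $X$ is at most $d^4$.
\end{lem}

\begin{proof}
If $X$ is primitive, L.~Pyber \cite[Theorem 2.10]{Pyb} proved that the product of the orders of all its abelian composition factors is at most $d^{3.25}$.

Otherwise there is a system of $d_2>1$ blocks of size $d_1>1$. The kernel of the action on the blocks is a subdirect product of copies of a normal subgroup of the transitive group induced on a block by its stabilizer. So every composition factor of $X$ occurs in one of two transitive groups, of degrees $d_1$ and $d_2$. We conclude by induction.
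\end{proof}

\section{The factorization of $g(n)$}\label{arith}

\subsection{A bound for the benefit}

For $\rho>0$, the function $\Phi(M)=\ell(M)-\rho\log M$ is additive. Its minimizers are the \emph{superchampion numbers}, and
\[
\ben(M)=\Phi(M)-\min\Phi
\]
is the \emph{benefit} of $M$. These notions come from the work of Ramanujan and Nicolas. We need the following fact, as given by M.~Del\'eglise, J.-L.~Nicolas and P.~Zimmermann in \cite[Sections 4 and 5]{DNZ}.

For $n\ge7$, there are a $\rho\ge 5/\log5$ and two minimizers $N_0$ and $N_0p_0$ of $\Phi$, with $p_0$ prime, such that
\[
\ell(N_0)\le n<\ell(N_0p_0).
\]
Here $v_p(N_0)$ is the number of terms of the sequence $p,\ p^2-p,\ p^3-p^2,\ldots$ which are less than $\rho\log p$.

Fix this $\rho$, and define $x\ge5$ by $x/\log x=\rho$. The primes dividing $N_0$ are those below $x$, and $p^{v_p(N_0)}\le2x$ for each of them. Also $p_0\le x$, whence
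\begin{equation}\label{step}
0\le n-\ell(N_0)<\rho\log p_0\le x.
\end{equation}
Thus $n=\sum_{p<x}p+O(x^{3/2})$, and the prime number theorem gives $x\sim\Lambda$.

A sharper form of the next lemma is known for $M=g(n)$ (cf.\ \cite{MNR} and \cite[Section 6]{DNZ}). We include a short proof of what we need.

\begin{lem}\label{ben}
Uniformly for $M\ge N/2$ with $\ell(M)\le n$, we have $\ben(M)=o(x)$.
\end{lem}

\begin{proof}
Fix $k\ge2$ and define $y>1$ by $y^k-y^{k-1}=\rho\log y$, so that $\log y\sim(\log x)/k$. Let $r_1,\ldots,r_k$ be the first $k$ primes above $y$. Then $r_i\sim y$ and $v_{r_i}(N_0)=k-1$. Multiplication by $r_i$ increases both $\ell$ and $\rho\log$ by $(1+o(1))x/k$.

Let $M_0=N_0r_1\cdots r_j$, with $0\le j\le k$ as large as possible subject to $\ell(M_0)\le n$. Then $\ben(M_0)=o(x)$ and, by \eqref{step}, $n-\ell(M_0)\le x/k+o(x)$. Since $M\ge N/2\ge M_0/2$,
\[
\ben(M)=\ben(M_0)+\ell(M)-\ell(M_0)-\rho\log\frac M{M_0}\le\frac xk+\rho\log2+o(x).
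\]
As $\rho=o(x)$ and $k$ is arbitrary, the lemma follows.
\end{proof}

\subsection{Consequences}

\begin{prop}\label{arithprop}
With the notation \eqref{nota}, the following hold for $n$ large.
\begin{enumerate}
\item If $\ell(M)\le n$ and $M\ne N$, then $M\le N-N^{0.8}$.
\item If $p<T$, then $p^{v_p(N)}\ge T^2$.
\item $s\le n^{0.3}$.
\item If $s=f+w$ with integers $f,w\ge0$, then $g(s)\ge2^{j}g(f)$, where $j=\lfloor wn^{-0.155}\rfloor$.
\end{enumerate}
\end{prop}

\begin{proof}
Let $M$ be as in Lemma~\ref{ben}. Changing one exponent of $M$, we see that
\begin{equation}\label{local}
\Phi(p^{v_p(M)})-\Phi(p^b)\le\ben(M)=o(x)
\end{equation}
for all $p$ and all $b\ge0$.

1. We may assume $M\ge N/2$. The concave function $\rho\log t-t$ exceeds $0.09x$ at $t=\sqrt x$ and at $t=0.9x$. By \eqref{local} with $b=1$, every prime between these two numbers divides both $M$ and $N$. The product of these primes is $N^{0.9+o(1)}$, and it divides $N-M>0$.

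2. Suppose that $p<T$, $a=v_p(N)$ and $p^a<T^2$. Let $b$ be maximal with $p^b\le T^3$. Then $p^{b-a}\ge\max(p,T/p)\ge\sqrt T$, so
\[
\Phi(p^a)-\Phi(p^b)\ge\tfrac12\rho\log T-T^3=(0.16+o(1))x.
\]
This contradicts \eqref{local}.

3. Let $p$ be the largest prime factor of $N$. For $t\ge2x$ we have $t-\rho\log t\ge(1-o(1))x$, so \eqref{local} with $b=0$ gives $p\le2x$. Let $p'$ be the next prime. Since $Np'/p>N$, we have
\[
n<\ell(Np'/p)\le\ell(N)+p'-p,
\]
that is, $s<p'-p$. By M.~Huxley's theorem \cite{Hux}, $p'-p=O_\eta(p^{7/12+\eta})$ for each $\eta>0$. Finally, $7/24<0.3$.

4. The number $g(f)$ has at most $\sqrt{2f}\le2n^{0.15}$ distinct prime factors, and $j\le n^{0.145}$. Hence there are $j$ primes below $n^{0.155}$ which do not divide $g(f)$. Multiplying $g(f)$ by them increases $\ell$ by at most $w$.
\end{proof}

\section{Abelian sections}\label{absec}

\subsection{Sections with two generators}

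\begin{definition}
Let $R^2$ be the largest order of an abelian section of $\Sy_n$ generated by two elements. We also put
\[
Z=\prod_{p\le\sqrt n}p^{\lfloor\log n/\log p\rfloor},\qquad R_1=RZ\exp\bigl((\log n)^5\bigr).
\]
\end{definition}

We have $\log Z=O(\sqrt n)=o(\Lambda)$. The order of an element in a section of $\Sy_n$ is a divisor of $Z$ multiplied by distinct primes greater than $\sqrt n$.

\begin{lem}\label{R}
$\log R\sim\log R_1\sim\Lambda/\sqrt2$.
\end{lem}

\begin{proof}
Clearly $R\ge g(\lfloor n/2\rfloor)$. Conversely, let $A\cong\Z/m_1\Z\times\Z/m_2\Z$ be a section. Write $A\cong H/J$ with $H\le\Sy_n$ minimal. If $P$ is a Sylow subgroup of $H$, then $PJ$ is normal in $H$. The Frattini argument gives $H=N_H(P)J$, so $P$ is normal by minimality. Thus $H$ is nilpotent.

The product $H_1$ of the Sylow $p$-subgroups of $H$ for $p>\sqrt n$ is therefore abelian. Each non-trivial orbit of $H_1$ has prime size, and $H_1$ induces a regular group on it. So $|H_1|$ divides the product of these sizes, and $\sum_{p>\sqrt n}v_p(|A|)\,p\le n$.

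Let $M_i$ be the part of $m_i$ composed of primes above $\sqrt n$. It is squarefree, $m_i\le ZM_i$, and we have just shown that $\ell(M_1)+\ell(M_2)\le n$. By \eqref{landau},
\[
\log|A|\le\bigl(\sqrt{\ell(M_1)}+\sqrt{\ell(M_2)}\bigr)\sqrt{\log n}+o(\Lambda)\le(\sqrt2+o(1))\Lambda.\qedhere
\]
\end{proof}

\subsection{The second derived subgroup}

\begin{lem}\label{deep}
Let $X\le\Sy_n$, and let $J\le H$ be normal subgroups of $X$ such that $H\le X''$ and $H/J$ is abelian. Then the exponent of $H/J$ is at most $RZ$.
\end{lem}

\begin{proof}
Let $p>\sqrt n$ and suppose that the Sylow $p$-subgroup $P$ of $H/J$ has order $p$. It is normal in $X/J$ and has abelian automorphism group, so $Y=(X/J)'$ centralizes it. Also $P\le Y'$. But in a group $Y$ with abelian Sylow $p$-subgroups, the intersection of $Y'$ with the centre has order prime to $p$ (by transfer, cf.\ \cite[Theorem 5.3]{Isa}). This is a contradiction.

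Let $m$ be the product of the primes $p>\sqrt n$ dividing $|H/J|$. It follows that $H/J$ contains $(\Z/m\Z)^2$. Hence $m\le R$, and the exponent divides $mZ$.
\end{proof}

\begin{prop}\label{second}
$\rad(G'')=O(R_1)$.
\end{prop}

\begin{proof}
By a theorem of S.~Glasby \cite{Gla}, a soluble group $X\neq1$ has derived length less than $3\log_2\log_2|X|+9$. Hence $G^{(k)}$ is perfect for some $k$ with $2\le k=O(\log n)$. By Lemma~\ref{milnor}, each $G^{(i)}$ with $i\le k$ is generated by elements of length $n^{O(1)}$.

Lemma~\ref{deep} with $X=G$ shows that $G^{(i)}/G^{(i+1)}$ has exponent at most $RZ$ for $i\ge2$. An irredundant generating set of this abelian group has at most $n^2$ elements, so its diameter is at most $n^2RZ$. Lemma~\ref{deep} with $X=G^{(k)}=X''$ gives $\varepsilon(G^{(k)})\le RZ$, and Lemma~\ref{emst} then bounds $\diam(G^{(k)})$. We conclude by \eqref{ext} and \eqref{chain}.
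\end{proof}

\section{The cyclic or dihedral quotient}\label{quot}

\subsection{Small characters}

A \emph{character} of $H$ will be a homomorphism $H\to\R/\Z$, and $\|\cdot\|$ denotes the distance to the nearest integer. For $H\trianglelefteq G$ and $u\in G$, we put $\chi^u(h)=\chi(uhu^{-1})$. The last part of the next proof is a form of Bogolyubov's argument from additive combinatorics (cf.\ \cite[Chapter 4]{TV}).

\begin{prop}\label{char}
Let $H\trianglelefteq G$ be generated by $H\cap B(n^2)$, and let $\delta=1/(4R)$. There is a character $\chi_0$ of $H$, possibly zero, such that
\begin{enumerate}
\item $\|\chi_0(h)\|<\delta$ for all $h\in H\cap B(n^2)$;
\item $\chi_0^u=\pm\chi_0$ for each $u\in G$, so that $\ker\chi_0$ is normal in $G$;
\item $\rad(\ker\chi_0/H')=O(n^8R)$.
\end{enumerate}
\end{prop}

\begin{proof}
Write $A=H/H'$ additively. We may assume $A\ne0$. For $j\ge n^2$, let $Y_j$ be the image of $H\cap B(j)$ in $A$, and set
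\[
\|\chi\|_j=\max_{y\in Y_j}\|\chi(y)\|,\qquad m_j=\min_{\chi\ne0}\|\chi\|_j.
\]
Since $Y_j$ generates $A$, we have $2^{-n^2}<1/|A|\le m_j\le1/2$. We may therefore fix $j\le3n^2$ with
\begin{equation}\label{slow}
m_{j+2}<2m_j.
\end{equation}
If $m_j\ge\delta$, take $\chi_0=0$. Otherwise take $\chi_0\neq0$ with $\|\chi_0\|_j=m_j$. In both cases Point 1 holds.

When $\chi_0\ne0$, we claim that
\begin{equation}\label{line}
\|\chi\|_j<2\delta\quad\Longrightarrow\quad\chi=\kappa\chi_0\ \text{ and }\ \|\chi\|_j=|\kappa|m_j\ \text{ for some }\kappa\in\Z.
\end{equation}
Let $\tilde\chi$ and $\tilde\chi_0$ be the lifts with values in $(-1/2,1/2]$. For $y,y'\in Y_j$, consider the vectors $v_0=(\tilde\chi_0(y),\tilde\chi_0(y'))$ and $v=(\tilde\chi(y),\tilde\chi(y'))$. The lattice $\Z^2+\Z v_0+\Z v$ contains $\Z^2$ with index $I\le|\gen{\chi_0,\chi}|$. As $A$ is isomorphic to its dual, $I\le R^2$. The determinant of $v_0$ and $v$ lies in $I^{-1}\Z$ and has absolute value less than $4\delta^2<R^{-2}$. So it vanishes.

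Thus $\tilde\chi=\alpha\tilde\chi_0$ on $Y_j$ for some real $\alpha$. If $\kappa$ is an integer nearest to $\alpha$, then $\|\chi-\kappa\chi_0\|_j\le m_j/2$, whence $\chi=\kappa\chi_0$. On $Y_j$, the function $(\alpha-\kappa)\tilde\chi_0$ then takes integer values of absolute value less than $1$. So $\alpha=\kappa$, which proves \eqref{line}.

For Point 2 we may assume $\chi_0\ne0$. Choose $\chi_1\ne0$ with $\|\chi_1\|_{j+2}=m_{j+2}$. For $u\in S\cup\{1\}$, \eqref{slow} gives
\[
\|\chi_1^u\|_j\le\|\chi_1\|_{j+2}<2m_j<2\delta.
\]
By \eqref{line}, $\chi_1^u=\pm\chi_0$ for all these $u$. Point 2 follows, since $S$ generates $G$.

It remains to prove Point 3. Whether or not $\chi_0=0$, every $\chi\notin\gen{\chi_0}$ satisfies $\|\chi\|_j\ge\delta$. Let $\{y_1,\ldots,y_k\}$ be a maximal subset of $Y_j$ with distinct subset sums. Then $k\le n^2$, and each element of $Y_j$ is a combination of the $y_i$ with coefficients $0,\pm1$. So for $\chi\notin\gen{\chi_0}$, there is an $i$ with $\|\chi(y_i)\|\ge\delta/n^2$.

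Put $M=\lceil n^2/\delta\rceil$, $e(t)=\exp(2\pi\sqrt{-1}\,t)$ and
\[
\widehat\nu(\chi)=\prod_{i=1}^k\Bigl|\frac1M\sum_{b=0}^{M-1}e(b\chi(y_i))\Bigr|^{2n^2}.
\]
This is the Fourier transform of a probability measure $\nu$ on $A$, supported on the sums $\sum b_iy_i$ with $|b_i|\le n^2M$. The inner average has modulus at most $1/(2M\|\chi(y_i)\|)$. Therefore $\widehat\nu(\chi)\le4^{-n^2}$ for $\chi\notin\gen{\chi_0}$.

Let $a\in A$ satisfy $\chi_0(a)=0$. In the inversion formula, the multiples of $\chi_0$ contribute non-negative terms, and $\chi=0$ contributes $1$. Hence
\[
|A|\,\nu(a)=\sum_\chi\widehat\nu(\chi)e(-\chi(a))\ge1-|A|\,4^{-n^2}>0.
\]
So $a$ has a representative in $H$ of length at most $jkn^2M=O(n^8R)$.
\end{proof}

\subsection{Proof of Theorem~\ref{struct}}

By Lemma~\ref{R} and Section~\ref{low}, it suffices to find $K\trianglelefteq G$ with cyclic or dihedral quotient and $\rad(K)=O(R_1)$.

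By Lemma~\ref{milnor}, Proposition~\ref{char} applies to $H=G'$. Let $\psi$ be the resulting character and $J$ its kernel. By Proposition~\ref{second} and \eqref{ext}, $\rad(J)=O(R_1)$. The subgroup
\[
G_0=\{u\in G:\ \psi^u=\psi\}
\]
contains $G'$ and has index at most $2$. By Schreier's lemma, it is generated by $G_0\cap B(3)$.

The cyclic group $G'/J$ is central in $G_0/J$, with abelian quotient. So $G_0/J$ is nilpotent. Its Sylow $p$-subgroups are abelian for $p>\sqrt n$, so its derived subgroup is cyclic of order dividing $Z$. For $u,v\in G_0\cap B(3)$, we get
\[
Z\psi([u,v])=0\qquad\text{and}\qquad\|\psi([u,v])\|<\delta<1/Z.
\]
Hence $[u,v]\in J$. It follows that $G_0'\le J$, and $\rad(G_0')=O(R_1)$.

Now apply Proposition~\ref{char} to $H=G_0$. We obtain a character $\chi$ whose kernel $K_0$ is normal in $G$ and satisfies $\rad(K_0)=O(R_1)$. If $G_0=G$, then $G/K_0$ is cyclic and we take $K=K_0$. Otherwise choose $t\in S\setminus G_0$. There are two cases.

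If $\chi^t=-\chi$, then $\chi(t^2)=-\chi(t^2)$. As $\|\chi(t^2)\|<\delta$, we have $t^2\in K_0$. So $G/K_0$ is dihedral, and we take $K=K_0$.

If $\chi^t=\chi$, then $G/K_0$ has a central subgroup of index $2$ and is abelian. So $G'\le K_0$ and $\rad(G')=O(R_1)$. We apply Proposition~\ref{char} to $H=G$ and take for $K$ the kernel of the character obtained. \qed

\section{Groups with a dihedral quotient of order $2g(n)$}\label{dih}

Throughout this section, $K\trianglelefteq G\le\Sy_n$ and $G/K\cong\Dih_N$, with $N=g(n)$.

\subsection{Three kinds of orbits}

Let $c\in G$ map to an element of order $N$ in $G/K$. The order of $c$ is a multiple of $N$ and is at most $g(n)$. Hence
\begin{equation}\label{order}
c^N=1\qquad\text{and}\qquad\gen c\cap K=1.
\end{equation}
Let $\cQ$ be the set of prime powers exactly dividing $N$. By Proposition~\ref{arithprop}, each of them is at least $T$. For $q\in\cQ$, choose a cycle $C_q$ of $c$ whose length is divisible by $q$. We regard cycles as sets of points, and call the $C_q$ the \emph{principal cycles}.

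However they are chosen, the principal cycles are distinct. Indeed, the length of a cycle serving several values of $q$ would exceed their sum by at least $T^2-2T$, and $T^2-2T>s$.

\begin{definition}
The \emph{excess} of an orbit $\Delta$ of $G$ is
\[
w(\Delta)=|\Delta|-\sum_{C_q\subseteq\Delta}q.
\]
The number $q=p^a\in\cQ$ is \emph{pure} if $|C_q|=q$ and the length of every other cycle of $c$ has $p$-part less than $T$. An orbit $\Delta$ is
\begin{enumerate}
\item \emph{small} if $|\Delta|<T$;
\item \emph{tight} if it contains a principal cycle, every $q$ with $C_q\subseteq\Delta$ is pure, and $w(\Delta)<T$;
\item \emph{loose} otherwise.
\end{enumerate}
We write $F$ for the union of the small orbits, $f=|F|$ and $w=s-f$.
\end{definition}

A small orbit contains no principal cycle, and the excesses add up to $s$. So $w$ is the total excess of the orbits which are not small. It is also the sum of the numbers $|C_q|-q$ and of the lengths of the non-principal cycles outside $F$.

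\begin{lem}\label{loose}
There are at most $2w/T$ loose orbits.
\end{lem}

\begin{proof}
A loose orbit has excess at least $T$ or contains some $C_q$ with $q$ not pure. At most $w/T$ orbits have the first property.

Let $q=p^a$ be not pure. If $|C_q|\ne q$, then $C_q$ contributes at least $T$ to $w$. Otherwise another cycle $C$ has a length with $p$-part at least $T$. It lies outside $F$. It is not a principal cycle $C_{q'}$, for then $|C|-q'\ge(T-1)T>s$. If the same $C$ serves $j$ primes $p$, then $|C|\ge T^j\ge jT$. So at most $w/T$ elements of $\cQ$ are not pure.
\end{proof}

\begin{lem}\label{socle}
Let $\sigma$ be a cyclic permutation of a set $C$ of $p^a$ points. Every non-trivial group $X$ of permutations of $C$ normalized by $\sigma$ contains the subgroup of order $p$ of $\gen\sigma$.
\end{lem}

\begin{proof}
The orbits of $X$ are permuted transitively by $\sigma$, so their common size divides $p^a$. Thus $p$ divides $|X|$. The number of elements of $X$ commuting with $\sigma$ is congruent to $|X|$ modulo $p$, so one of them is not the identity. The centralizer of $\sigma$ in $\Sy(C)$ is $\gen\sigma$.
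\end{proof}

Let $q=p^a$ be pure, and let $p^\beta$ be the largest power of $p$ below $T$ (possibly $1$). We define
\[
\zeta_q=c^{\,p^\beta N/q}.
\]
By purity, the support of $\zeta_q$ is exactly $C_q$. All its cycles on $C_q$ have length $q/p^\beta$, and $q/p^\beta\ge T$ by Proposition~\ref{arithprop}, Point 2. The group $K\cap\Sy(C_q)$ is normalized by $c$, and by \eqref{order} it contains no non-trivial power of $\zeta_q$. Lemma~\ref{socle} gives
\begin{equation}\label{triv}
K\cap\Sy(C_q)=1\qquad(q\text{ pure}).
\end{equation}

\subsection{The tight orbits}

\begin{prop}\label{tight}
A tight orbit consists of a single principal cycle.
\end{prop}

\begin{proof}
Let $\Delta$ be tight. Put
\[
\cQ_\Delta=\{q\in\cQ:\ C_q\subseteq\Delta\},\qquad L=K\cap\Sy(\Delta),
\]
and $W_q=L\gen{\zeta_q}$ for $q\in\cQ_\Delta$. The subgroup $L$ is normal in $G$. So is $W_q=K\gen{\zeta_q}\cap\Sy(\Delta)$, because every group of rotations is normal in $\Dih_N$.

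We are free to replace $c$ by any element of $cL$. Indeed, the cycles outside $\Delta$ do not change, and none has length divisible by an element of $\cQ_\Delta$. So the new element has distinct principal cycles in $\Delta$ for the $q\in\cQ_\Delta$. Since $w(\Delta)<T$, their lengths are exactly these $q$, and fewer than $T$ points of $\Delta$ remain. Thus each $q\in\cQ_\Delta$ is still pure, and $W_q$ is unchanged.

Let $d$ be the common size of the orbits of $L$ on $\Delta$, and fix $q=p^a\in\cQ_\Delta$. We shall prove that
\begin{equation}\label{ppower}
d\text{ is a power of }p.
\end{equation}
Suppose that a prime $r\ne p$ divides $d$, and let $P$ be a Sylow $r$-subgroup of $L$. It fixes no point of $\Delta$. By the Frattini argument, $G=LN_G(P)$. Let $E\le N_G(P)$ be minimal such that $G=LE$. We may assume $c\in E$. Choose $t\in E$ mapping to a reflection of $\Dih_N$, and write $C=C_q$, $\zeta=\zeta_q$.

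\medskip\noindent
\emph{First step: $t$ preserves $C$ and inverts $\zeta$.} For $q'=p'^{\,a'}\in\cQ_\Delta$, let $V_{q'}$ be a Sylow $p'$-subgroup containing $\zeta_{q'}$ of
\[
W_{q'}\cap E=(L\cap E)\gen{\zeta_{q'}}.
\]
The Frattini argument gives $E=(L\cap E)N_E(V_{q'})$. By the minimality of $E$, the subgroup $V_{q'}$ is normal in $E$.

Let $V=V_q$ and $q'\ne q$. Normal subgroups of coprime orders commute, so $V$ centralizes $\zeta_{q'}$ and preserves its support $C_{q'}$. The orbits of $V$ on $C_{q'}$ are permuted transitively by $c$. Their size divides $q'$ and is a power of $p$, so it is $1$. Therefore $V$ moves fewer than $T$ points outside $C$.

The orbits of $V$ meeting $C$ are also permuted transitively by $c$, and their number divides $q$. The size of their union is thus a power of $p$, at least $q$ and less than $q+T\le2q$. So this union is $C$. As $\zeta\in V$, the set $C$ is exactly the union of the orbits of $V$ of size at least $T$. Hence $t$ preserves $C$. Then $\zeta\cdot t^{-1}\zeta t$ belongs to $K\cap\Sy(C)$, which is trivial by \eqref{triv}.

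\medskip\noindent
\emph{Second step: the orbits of $P$.} Let $O$ be an orbit of $P$ meeting $C$, with $|O|=r^b>1$. Since $c$ normalizes $P$, the set $O\cap C$ is a block for the cycle $C$. Its size is some $p^i$, and so $O\not\subseteq C$. Hence $\zeta$ fixes a point of $O$ and preserves $O$, which gives $p^i\ge T$.

The fixed points of $\zeta$ in $O$ form the set $O\setminus C$. As $\gen\zeta$ and $P$ have coprime orders, Glauberman's lemma \cite[Lemma 3.24]{Isa} says that they form a single orbit of the centralizer of $\zeta$ in $P$. So $p^i=r^b-r^{b'}$ for some $b'<b$. This forces $b'=0$. Thus $O\setminus C$ is a single point $\omega$, and
\begin{equation}\label{mers}
p^i=r^b-1.
\end{equation}

The stabilizer of $O$ in $\gen c$ is generated by $\sigma=c^{q/p^i}$. It contains $\zeta$, fixes $\omega$, and is transitive on $O\setminus\{\omega\}$. After multiplying $t$ by a power of $c$, we may assume that $t$ preserves $O$. Then $t$ fixes $\omega$.

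The group induced on $O$ by $\gen{P,\sigma,t}$ is doubly transitive and has a non-trivial normal $r$-subgroup. It therefore has a regular elementary abelian normal subgroup. This identifies $O$ with $\F_r^{\,b}$, in such a way that $\omega=0$ and $\sigma,\zeta,t$ act linearly.

Since $\sigma$ is transitive on the non-zero vectors, the algebra $\F_r[\sigma]$ is a field with $r^b$ elements. Conjugation by $t$ is an automorphism of its subfield $\F_r[\zeta]$, sending $\zeta$ to $\zeta^{-1}\ne\zeta$. This automorphism has order $2$, so $b$ is even. By \eqref{mers}, both $r^{b/2}-1$ and $r^{b/2}+1$ are powers of $p$. Hence $p^i\in\{3,8\}$, contradicting $p^i\ge T$. This proves \eqref{ppower}.

\medskip\noindent
\emph{Conclusion.} If $\cQ_\Delta$ had two elements, \eqref{ppower} would give $d=1$, that is, $L=1$. Then $W_q=\gen{\zeta_q}$ would be normal in $G$, and its support $C_q$ would be all of $\Delta$, which is absurd. So $\cQ_\Delta=\{q\}$ and $|\Delta|=q+w(\Delta)<2q$.

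As $W_q/L$ is a $p$-group, \eqref{ppower} shows that the common size $d'$ of the orbits of $W_q$ on $\Delta$ is a power of $p$. It divides $|\Delta|$. Being less than $2q$, it also divides $q$, hence $w(\Delta)$. But $d'\ge T>w(\Delta)$, because $\zeta_q\in W_q$. So $w(\Delta)=0$.
\end{proof}

\begin{lem}\label{faith}
$K$ acts faithfully on the union of the small and the loose orbits.
\end{lem}

\begin{proof}
Otherwise the kernel of this action contains a minimal normal subgroup $A$ of $G$. It acts non-trivially on some tight orbit $C_q$, with $q=p^a$. By minimality, this action is faithful.

Let $z$ be a power of $\zeta_q$ of order $p$. By Lemma~\ref{socle}, an element of $A$ acts on $C_q$ as $z$ does. On the other hand, $[A,z]\le K\cap\Sy(C_q)=1$. So the centre of $A$ has an element of order $p$, and by minimality $A$ is a $p$-group.

The other tight orbits have sizes prime to $p$, so the normal $p$-subgroup $A$ acts trivially on them. Thus $A\le K\cap\Sy(C_q)$, contradicting \eqref{triv}.
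\end{proof}

\subsection{The kernel}

\begin{prop}\label{kernel}
One of the following holds.
\begin{enumerate}
\item $K$ acts faithfully on a $G$-invariant set of $s$ points.
\item $n^3\diam(K)<D(s)$.
\end{enumerate}
\end{prop}

\begin{proof}
If there is no loose orbit, Proposition~\ref{tight} gives $f=s$, and Lemma~\ref{faith} gives Case 1.

Suppose that there is a loose orbit. Then $w\ge T/2$, by Lemma~\ref{loose}. Let $\cP$ be the set of primes which are orders of composition factors of the groups induced by $G$ on the loose orbits. Lemmas~\ref{pyber} and~\ref{loose} give $|\cP|\le8(w/T)\log_2n$.

Let $H\trianglelefteq K$, and let $H_1$ be the kernel of the action of $H$ on $F$. It is subnormal in $G$. By Lemma~\ref{faith}, it is a subdirect product of subnormal subgroups of the groups induced on the loose orbits. So the order of its image in $H/H'$ involves only primes of $\cP$.

The part of the exponent of $H/H'$ prime to $\cP$ therefore divides the exponent of $H/H_1H'$. This group is an abelian section of $\Sy_f$, so its exponent is at most $g(f)$. Each prime of $\cP$ contributes a factor at most $n$. Thus $\varepsilon(K)\le g(f)\,n^{|\cP|}$, and Lemma~\ref{emst} gives
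\[
n^3\diam(K)\le g(f)\exp\Bigl(O\bigl((\log n)^5+wn^{-0.16}(\log n)^2\bigr)\Bigr).
\]
Since $wn^{-0.155}\ge n^{0.005}/2$, the argument of the exponential is $o(wn^{-0.155})$. By Proposition~\ref{arithprop}, Point 4, the right side is less than $g(s)$. Finally $s\ge w\ge3$, so $g(s)\le D(s)$ by \eqref{lower}.
\end{proof}

\section{Proof of Theorem~\ref{main}}\label{end}

Let $G\le\Sy_n$ and $S$ satisfy $\diam(G,S)=D(n)$. By \eqref{lower},
\begin{equation}\label{hyp}
\diam(G,S)\ge N+D(s).
\end{equation}

\subsection{The quotient graph is a cycle}\label{cyc}

Let $K$ be given by Theorem~\ref{struct}, so that $\rad(K)\le N^{3/4}$. Let $\Gamma$ be the Cayley graph of $G/K$ for the image of $S$, without loops. By \eqref{ext} and \eqref{hyp}, its diameter $d$ is at least $N-N^{3/4}$.

A connected vertex-transitive graph of valency $k$ has vertex connectivity at least $2(k+1)/3$ when $k\ge2$ (Mader and Watkins, cf.\ \cite[Theorem 3.4.2]{GR}). Each sphere of radius $1,\ldots,d-1$ around a vertex separates $\Gamma$. Counting the vertices of these spheres, we get $|G/K|\ge2d$, and even $|G/K|\ge3d-1$ if the valency is at least $3$.

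A cyclic quotient of $G$ has order at most $N$, so $G/K$ is not cyclic. Hence $G/K\cong\Dih_M$ with $\ell(M)\le n$ and $M\ge N-N^{3/4}$. Proposition~\ref{arithprop}, Point 1, gives $M=N$. As $3d-1>2N$, the valency is $2$ and $\Gamma$ is a cycle of length $2N$.

The two non-trivial elements in the image of $S$ are not inverse to each other, since $G/K$ is not cyclic. So they are involutions, and their product has order $N$.

\subsection{Modifying a geodesic}\label{words}

Let $h\in G$, and let $k\le N$ be the length of its image in $G/K$. Choose $a_1,a_2\in S$ above the two involutions, and put
\[
a_{i+2}=a_i,\qquad u_0=1,\qquad u_i=a_1a_2\cdots a_i.
\]
We may order $a_1,a_2$ so that $h\in Ku_k$. By \eqref{order}, $u_{2N}=(a_1a_2)^N=1$.

The elements $u_0,\ldots,u_{2N-1}$ form a transversal of $K$. By Schreier's lemma, $K$ is generated by the elements
\begin{align}
&u_i\,y\,u_i^{-1}, && y\in S\cap K,\quad i\ge0,\label{kind1}\\
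&u_i\,(ya_{i+1}^{-1})\,u_i^{-1}, && y\in S\cap Ka_{i+1},\quad i\ge0.\label{kind2}
\end{align}
Indeed, the remaining Schreier generators $u_{i+1}yu_i^{-1}$ are inverses of elements \eqref{kind2}, because $S=S^{-1}$.

In particular, $K$ is the normal closure of a subset of $B(2)$. Lemma~\ref{milnor} and \eqref{chain} give $\rad(K)\le n^3\diam(K)$. In Case 2 of Proposition~\ref{kernel} we would get
\[
\diam(G,S)\le N+\rad(K)<N+D(s),
\]
contradicting \eqref{hyp}. So $K$ acts faithfully on an invariant set of $s$ points. It remains to prove that
\begin{equation}\label{goal}
|h|\le N+\diam(K).
\end{equation}
If $k\le N/2$, this is clear from $\rad(K)\le N^{3/4}$. Assume $k>N/2$, and put $m=s!$. Since $s\le n^{0.3}$, we have $2m^3<k$.

The element $u_2^{\,m}$ acts trivially on the $s$ points, so it centralizes $K$. Since $u_{i+2m}=u_2^{\,m}u_i$, the elements \eqref{kind1} and \eqref{kind2} are unchanged when $i$ is replaced by $i+2m$.

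Write $hu_k^{-1}\in K$ as a product of at most $\diam(K)$ of these generators and their inverses. The family \eqref{kind1} is closed under inversion. We replace the inverse of an element \eqref{kind2} by a positive power of that element, with exponent at most $|K|\le m$. This gives
\[
hu_k^{-1}=v_1v_2\cdots v_\tau,\qquad \tau\le m^2,
\]
where each $v_j$ has the form \eqref{kind1} or \eqref{kind2}, and at most $\diam(K)$ of them have the form \eqref{kind1}. By periodicity, we may write $v_j$ with a letter $y_j\in S$ and an index $i_j$ such that $2m(j-1)\le i_j<2mj$. Then $i_1<\cdots<i_\tau<k$.

We now modify the word $a_1a_2\cdots a_k$. If $v_j$ has the form \eqref{kind1}, insert $y_j$ just before $a_{i_j+1}$. If $v_j$ has the form \eqref{kind2}, replace $a_{i_j+1}$ by $y_j$. The new word represents $v_1\cdots v_\tau u_k=h$, and it has at most $k+\diam(K)$ letters. This proves \eqref{goal}.

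As $K$ embeds in $\Sy_s$, we obtain from \eqref{hyp} and \eqref{goal}
\[
N+D(s)\le D(n)\le N+\diam(K)\le N+D(s).
\]
Equality holds throughout, and Theorem~\ref{main} follows. \qed

\section{Open problems}\label{open}

\subsection{Small values of $n$}

Our estimates require $n$ to be extremely large. What is the least $n_0$ from which \eqref{formula} holds? Together with the values of $D$ below $n_0$, the answer would reduce the computation of $D(n)$ to that of $g(n)$.

\subsection{Positive words}

Let $D^+(n)$ be defined like $D(n)$, without requiring $S=S^{-1}$. It follows from a theorem of L.~Babai \cite{Bab} that $D^+(n)$ also satisfies \eqref{BS}; see P.~Panteleev \cite{Pan}. Our proofs use inverses of generators at several points. Is there an exact formula for $D^+(n)$ analogous to \eqref{formula}?

\begin{thebibliography}{99}

\bibitem{Bab} L. Babai, On the diameter of Eulerian orientations of graphs, \emph{Proc. 17th ACM--SIAM Symposium on Discrete Algorithms} (2006), 822--831.

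\bibitem{BS} L. Babai and \'A. Seress, On the diameter of permutation groups, \emph{European J. Combin.} 13 (1992), 231--243.

\bibitem{BFT} I. Benjamini, H. Finucane and R. Tessera, On the scaling limit of finite vertex transitive graphs with large diameter, \emph{Combinatorica} 37 (2017), 333--374.

\bibitem{BT} E. Breuillard and M. Tointon, Nilprogressions and groups with moderate growth, \emph{Adv. Math.} 289 (2016), 1008--1055.

\bibitem{DNZ} M. Del\'eglise, J.-L. Nicolas and P. Zimmermann, Landau's function for one million billions, \emph{J. Th\'eor. Nombres Bordeaux} 20 (2008), 625--671; arXiv:0803.2160.

\bibitem{DF} J. R. Driscoll and M. L. Furst, On the diameter of permutation groups, \emph{Proc. 15th ACM Symposium on Theory of Computing} (1983), 152--160.

\bibitem{EMST} S. Eberhard, E. Maini, L. Sabatini and G. Tracey, Diameter bounds for arbitrary finite groups and applications, arXiv:2604.15303 (2026).

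\bibitem{Gla} S. P. Glasby, The composition and derived lengths of a soluble group, \emph{J. Algebra} 120 (1989), 406--413.

\bibitem{GR} C. Godsil and G. Royle, \emph{Algebraic Graph Theory}, Springer, 2001.

\bibitem{HS} H. A. Helfgott and \'A. Seress, On the diameter of permutation groups, \emph{Ann. of Math.} 179 (2014), 611--658.

\bibitem{Hux} M. N. Huxley, On the difference between consecutive primes, \emph{Invent. Math.} 15 (1972), 164--170.

\bibitem{Isa} I. M. Isaacs, \emph{Finite Group Theory}, Amer. Math. Soc., 2008.

\bibitem{KMS} D. Kornhauser, G. Miller and P. Spirakis, Coordinating pebble motion on graphs, the diameter of permutation groups, and applications, \emph{Proc. 25th IEEE Symposium on Foundations of Computer Science} (1984), 241--250.

\bibitem{Lan} E. Landau, \"Uber die Maximalordnung der Permutationen gegebenen Grades, \emph{Archiv der Math. und Phys.} (3) 5 (1903), 92--103.

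\bibitem{MNR} J.-P. Massias, J.-L. Nicolas and G. Robin, Effective bounds for the maximal order of an element in the symmetric group, \emph{Math. Comp.} 53 (1989), 665--678.

\bibitem{Nic} J.-L. Nicolas, Sur l'ordre maximum d'un \'el\'ement dans le groupe $S_n$ des permutations, \emph{Acta Arith.} 14 (1968), 315--332.

\bibitem{Pan} P. Panteleev, Preset distinguishing sequences and diameter of transformation semigroups, arXiv:1412.0034 (2014).

\bibitem{Pyb} L. Pyber, Asymptotic results for permutation groups, in \emph{Groups and Computation}, DIMACS Series 11, Amer. Math. Soc., 1993, 197--219.

\bibitem{TV} T. Tao and V. Vu, \emph{Additive Combinatorics}, Cambridge University Press, 2006.

\bibitem{TT} R. Tessera and M. Tointon, A finitary structure theorem for vertex-transitive graphs of polynomial growth, \emph{Combinatorica} 41 (2021), 263--298.

\end{thebibliography}

\end{document}
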